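\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\begin{document}

\title{Thermodynamic Limit Of The Liapunov Exponents Spectrum For Coupled Piecewise Linear Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Liapunov spectrum of a periodic lattice of weakly, diffusively coupled piecewise linear maps with full branches is proved to have a thermodynamic limit in every dimension. Tent, skew tent and skew Bernoulli maps are included. The error decays as a power of the lattice size, and the limits of long time and large volume commute. No noise is added and no exceptional parameters are removed.
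\end{abstract}

\section{Introduction}

\subsection{The Liapunov exponents spectrum}

Chaos in an extended system is called extensive when the $j$-th Liapunov exponent of a sample with $N$ degrees of freedom depends, for large $N$, only on $j/N$. The existence of this limit was put forward by Ruelle \cite{Ru} and has been observed numerically in many models, from \cite{LPR,LPT} to \cite{RP}.

We consider the coupled map lattice (CML) on $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $L\ge3$, $N=L^d$,
\begin{equation}\label{cml}
c^{t+1}_x=(1-2d\varepsilon)f(c^t_x)+\varepsilon\sum_{|x'-x|=1}f(c^t_{x'}),
\end{equation}
or briefly $c^{t+1}=Mf(c^t)$. The interval $[0,1]$ is divided into finitely many (at least two) intervals of lengths $p_\omega$, and $f$ maps each of them affinely \emph{onto} $[0,1]$. For a space-time site $v=(x,t)$, the \emph{symbol} $\omega_v$ is the branch containing $c^t_x$, and $a_v$ is its slope. The tangent motion is given by
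$$
A_t=MD_t,\qquad D_t=\operatorname{diag}(a_{(x,t)})_{x\in\Lambda},\qquad A^{s,t}=A_{t-1}\cdots A_s .
$$

Volchenkov and Lima \cite{VL} studied the chain $d=1$ with a constant slope $a$. From a scaling hypothesis and a formal instanton computation, they argued that the spectrum is extensive and proposed $\lambda_j\simeq\log a-2\varepsilon+2\varepsilon j/N$. For a constant slope the Jacobian is constant, and the exact profile is $\log a+\log(1-2\varepsilon+2\varepsilon\cos\pi s)$, $0<s<1$ \cite{LPT}. So extensivity holds there, although the profile is not linear. As soon as $f$ has two different slopes, the matrices $A_t$ do not commute, and the existence of a limit becomes the issue.

Newman \cite{New} obtained a limiting spectrum for isotropic random matrices, which have no spatial structure. Sinai \cite{Si} studied particle systems with the volume sent to infinity \emph{before} the time. In that order subadditivity applies, but it gives only an upper bound for the sums of the true exponents. The interchange of the two limits is discussed as an open question in \cite{TK}. For globally coupled maps, \cite{AT} treats exponents of observables, again with the volume sent to infinity first. The invariant measures of weakly coupled lattices are well understood \cite{BS,KL}, but this does not determine the exponents. We know of no published proof of the limit for a lattice (\ref{cml}) with unequal slopes.

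\subsection{The scaling law}

For a matrix $Y$ with singular values $\sigma_j(Y)$, put
$$
F(Y)=\tfrac12\log\det(1+Y^*Y)=\tfrac12\sum_j\log(1+\sigma_j^2).
$$
Let $\lambda_1\ge\dots\ge\lambda_N$ be the Liapunov exponents. With $c^0$ uniformly distributed, define
$$
P_L(E)=\frac1N\sum_j(\lambda_j-E)^+,\qquad
P_{L,t}(E)=\frac1{Nt}\,\E F(e^{-Et}A^{0,t}).
$$
Up to an error $1/t$, the second quantity is the mean of the first one computed from the finite time exponents $t^{-1}\log\sigma_j(A^{0,t})$.

\begin{theorem}\label{T1}
For every $f$ as above and every $d\ge1$ there is $\varepsilon_0>0$ such that the following holds for each $0<\varepsilon<\varepsilon_0$. The exponents of (\ref{cml}) are constant Lebesgue almost everywhere. There are a bounded non-increasing function $\lambda(s)$ on $(0,1)$ and a constant $C$ such that, with $\beta=10^{-5}(d+2)^{-2}$,
\begin{equation}\label{main}
\max_{1\le k\le N}\Big|\frac1N\sum_{j\le k}\lambda_j-\int_0^{k/N}\lambda(s)\,ds\Big|\le CL^{-\beta}.
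\end{equation}
The other order of limits gives the same spectrum: for all $E$,
\begin{equation}\label{comm}
\Big|\lim_{L\to\infty}P_{L,t}(E)-\int_0^1(\lambda(s)-E)^+ds\Big|\le Ct^{-\beta}.
\end{equation}
\end{theorem}

In particular, $\lambda_{\lceil sN\rceil}\to\lambda(s)$ at every continuity point of $\lambda$. The fraction of exponents above $E$ converges for all but countably many $E$.

\begin{theorem}\label{T2}
If the $a_v$ are instead independent and identically distributed on a finite set of nonzero reals, then (\ref{main}) and (\ref{comm}) hold for all $0<\varepsilon<1/(4d)$.
\end{theorem}

If all slopes coincide, both theorems follow by Fourier transform. We assume from now on that they do not.

\subsection{The partition function and the plan}

By the Cauchy--Binet formula, $e^{2F(Y)}=\sum_{I,I'}|\det Y_{II'}|^2$ is a partition function over all minors. We identify a function $\phi$ with the diagonal matrix it defines. The following facts will be used without comment.
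\begin{itemize}
\item $F(YY')$ and $F\binom Y{Y'}$ are at most $F(Y)+F(Y')$. Passing to a submatrix decreases $F$.
\item $F(Y)\le\rank Y\log(1+\|Y\|)$ and $F(YY')\le F(Y)+\rank Y\log^+\|Y'\|$.
\item $F(Y^{-1})=F(Y)-\log|\det Y|$ and $\log|\det(1-Y)|\le F(Y)+\rank Y$.
\item $F(e^{\phi'}Ye^{-\phi})$ is convex in $(\phi,\phi')$ and $1$-Lipschitz for the $\ell^1$ norm.
\item $F(Y+Y')\le F(Y)+F(Y')+\rank Y'$. Indeed, $e^{F(Y)}$ is the volume spanned by the columns of $\binom1Y$, and the shear adding $Y'$ multiplies volumes by at most $\prod(1+\sigma_j(Y'))$.
\end{itemize}

The task is a lower bound for $P_L$. One must exclude that the directions expanded during one time interval are systematically lost in the next. The slopes take finitely many values, so there is no continuous variable to average over. We show instead that continuous random matrices can be \emph{inserted} into the dynamics at a negligible cost.

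In Sec.~2 we find a set of symbols which are conditionally independent. In Sec.~3 we show that the logarithm of the amplitude of a tangent vector varies little along the edges of the light cone. In Sec.~4 this is used to insert the random matrices and to bound the volume growth from below by a convex variational problem. In Sec.~5 that problem is estimated by concentration and translation invariance.

Several ideas are borrowed. The decoupling in Lemma \ref{mix} is that of Keller and Liverani \cite{KL}. The union bound in Lemma \ref{harn} is modelled on the probabilistic unique continuation of Ding and Smart \cite{DS}. Lemma \ref{dual} is an approximate form of the duality behind valuated matroid intersection and capacity inequalities \cite{Mu,Gu}. Lemma \ref{layer} uses sample compression \cite{FW}, and Lemma \ref{times} a covering argument of Erd\H os--R\'enyi type \cite{ER}.

Constants $C,\gamma>0$ do not depend on $L$, which is large. We write $\lesssim$ for an inequality up to a factor $C\log^CL$. A quantity is \emph{negligible} if it decays faster than any power of $L$. Fix $C_0$ with $\|A_t^{\pm1}\|\le e^{C_0}$. Omitting integer parts, put
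\begin{gather*}
\alpha=10\beta,\quad \kappa=L^{-\alpha},\quad T=\kappa^{-3}L,\quad T_1\in[\kappa L/4,\kappa L],\quad r=\kappa^3L,\quad \tau=\kappa^{14}L,\\
\rho=\kappa^{35},\quad \ell=\rho^{-8},\quad n=\ell^{4d+6},\quad g=\log^2L,\quad R=g^{d+3}.
\end{gather*}
Note that $n^{d+2}\le T^{1/4}$.

\section{Symbolic representation of the dynamics}

In this section the constants are also uniform in small $\varepsilon$.

\begin{lemma}\label{mix}
There is an absolutely continuous invariant probability $\mu$ to which every absolutely continuous initial law converges in total variation. If the initial law is uniform or is $\mu$, then

(a) each $f(c^t_x)$ has a density bounded by $C$;

(b) the conditional law of $c^{t+s}$, given the symbols before time $t$, is on average within $CN^2e^{-\gamma s}$ of $\mu$ in total variation.
\end{lemma}

\begin{proof}
Let $\varpi(c)=(\sigma+\dist(c,\{0,1\}))^{1/2}$, with $\sigma$ small. For a function $h$ of bounded variation vanishing off $[0,1]^\Lambda$, put
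$$
V_x(h)=\int\varpi(c_x)|\partial_xh|,\qquad \|h\|=\max_xV_x(h),
$$
with the jumps at the boundary included. Let $f_{\omega*}h$ be the image under $f$ of the restriction of $h$ to the box with symbols $\omega$, and let $p=\max p_\omega<1$.

On a branch of length $p_\omega$ we have $p_\omega\varpi(f(c))\le p^{1/2}\varpi(c)$. The jumps created at the cut points are carried to $0$ or $1$, where the weight is $\sigma^{1/2}$. Near the cut points, $\varpi$ is bounded below independently of $\sigma$. Hence
$$
\sum_\omega V_x(f_{\omega*}h)\le(p^{1/2}+C'\sigma^{1/2})V_x(h)+C'\|h\|_1,
$$
with $C'$ independent of $\sigma$. Fix $\sigma$ so that the bracket is less than $1$. By the chain rule, $V_x(M_*h)\le\sum_{x'}q_{xx'}V_{x'}(h)$ with $\sum_{x'}q_{xx'}\le1+C\varepsilon$. Let $\mathcal L$ be the transfer operator, and $\mathcal L_w$ the part of $\mathcal L^t$ belonging to a word $w$ of symbols. For small $\varepsilon$ we obtain, with some $\vartheta<1$,
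\begin{equation}\label{LY}
\max_x\sum_wV_x(\mathcal L_wh)\le\vartheta^t\|h\|+C\|h\|_1 .
\end{equation}

Let $\mathcal L_x$ be the operator of the lattice with the bonds at $x$ removed. It also satisfies (\ref{LY}). Interpolating linearly between the two coupling matrices and integrating by parts gives $\|(\mathcal L-\mathcal L_x)h\|_1\le C\varepsilon\|h\|$. Let $\Pi_x$ denote averaging over $c_x\in[0,1]$, which does not increase $\|\cdot\|$. If $\Pi_xh=0$, then $\|\mathcal L_x^kh\|_1\le Cp^k\|h\|$, since the solitary map contracts the variation on $(0,1)$ by the factor $p$. Therefore
$$
\|\mathcal L^{2k}h\|\le C(\vartheta^k+p^k+k\varepsilon)\|h\|.
$$
The function $\mathcal L^{2k}h$ is annihilated by the product of the $\Pi_{x'}$ with $|x'-x|\le2k$. By telescoping, it is a sum of at most $(4k+1)^d$ functions, each annihilated by a single $\Pi_{x'}$ and of norm at most $2\|\mathcal L^{2k}h\|$. Choose $k$, and then $\varepsilon$, so that these norms add up to at most $\|h\|/2$. Iterating, and starting from the same telescoping over all sites, we get
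$$
\|\mathcal L^th\|\le CNe^{-\gamma t}\|h\|\qquad\text{whenever }\textstyle\int h=0 .
$$
This gives $\mu$ and the convergence to it. Since $\sum_w\|\mathcal L_wh\|\le CN$ for our initial densities, it also gives (b). Part (a) follows from (\ref{LY}), because $f$ preserves Lebesgue measure.
\end{proof}

Thus $\mu$ is ergodic. The set on which the exponents take their $\mu$-typical values is completely invariant, so it has full Lebesgue measure.

A \emph{ray} is a set $\{(x+t\ee,t)\}_t$, where $\ee$ is one of the $2d$ unit vectors. The \emph{cube} of a site consists of the $3^{d+1}$ space-time sites at sup-distance at most $1$ from it. Other distances are $\ell^1$ distances. From now on the lattice is started from the uniform law at a time $-T'\le-T$. All estimates are uniform in $T'$.

\begin{lemma}\label{free}
There are a $\sigma$-field $\cG$, a $\cG$-measurable set $\cU\subset\Lambda\times(0,T)$ of \emph{free} sites, and an event $\mathcal O\in\cG$ with negligible complement, with these properties. All symbols before time $T$ outside $\cU$ are $\cG$-measurable. On $\mathcal O$,

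(a) the symbols in $\cU$ are independent given $\cG$, with law $(p_\omega)$;

(b) every piece of a ray of duration $R$ within $[0,T]$ contains a \emph{centre}, that is, a site whose whole cube is free.
\end{lemma}

\begin{proof}
Given $c^T$ and arbitrary symbols, solve backwards
$$
y^t=M^{-1}c^{t+1},\qquad c^t=f_{\omega^t}^{-1}(y^t),
$$
with the inverse branches extended affinely. The joint density of $c^T$ and the symbols is proportional to $\prod_vp_{\omega_v}$ on the set where all the \emph{constraints} $y_u\in[0,1]$ hold, and it vanishes elsewhere. The backward recursion is a contraction, and $\sum_{x'}|M^{-1}_{xx'}|e^{|x-x'|}\le1+C\varepsilon$. So changing the symbols at some sites $v$ moves $y_u$ by at most $C\sum_ve^{-\gamma\dist(u,v)}$. Call $\dist(y_u,\{0,1\})$ the \emph{margin} at $u$.

Colour $\Lambda$ with at most $Cg^d$ colours, so that sites of equal colour are at least $8g$ apart. At the times $t\in8g\mathbb Z\cap[2,T-2]$, run cyclically through all pairs of a colour and a direction $\ee$. Mark the sites $(x+t\ee,t)$ with $x$ of that colour. Every piece of a ray of duration $R$ then contains at least $g$ marked sites.

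The cubes of the marked sites are the \emph{candidates}. Declare a candidate free if the constraints within distance $g$ of its marked site hold for all values of all candidate symbols. This depends only on $c^T$ and the non-candidate symbols. Let $\cU$ be the union of the free candidates, and let $\cG$ be generated by $c^T$ and the symbols outside $\cU$.

Part (a) holds on the $\cG$-measurable event that every choice of the free symbols satisfies all constraints. This event occurs if each margin exceeds the possible effect of the candidates at distance more than $g$. The sum of these effects over all $u$ is negligible. By Lemma \ref{mix}(a), so is the probability of failure.

For (b), let $o=(x,t)$ be marked, and suppose that
\begin{equation}\label{marg}
\text{the margin at $u$ is at least }\varsigma e^{-\gamma\dist(u,o)/2}\ \text{ whenever }\dist(u,o)\le g .
\end{equation}
Fix $\varsigma$ so small that (\ref{marg}), even with $2\varsigma$ in place of $\varsigma$, has probability at least $3/4$. We claim that (\ref{marg}) makes the cube of $o$ free. The other candidates move these $y_u$ by far less than their margins. The cube itself does the same if $\dist(u,o)\ge k_0$, for a constant $k_0$, and it does not affect times $\ge t+1$.

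For each remaining $u=(x',s)$, and any symbols in the cube, $y_u$ is within $C\varepsilon$ of the image of $y_{(x',t+1)}$ under at most $k_0+1$ inverse branches. Each branch reduces the distance to $\{0,1\}$ by at most the factor $\min p_\omega$. This proves the claim for small $\varepsilon$.

Each $y_u$ is determined up to $Ce^{-\gamma g}$ by the symbols of the next $g$ steps. So (\ref{marg}) is implied by an event of probability at least $3/4$ that depends only on the symbols at times in $[t-g,t+2g]$. By Lemma \ref{mix}(b), the probability that $g$ such events along a ray all fail is negligible.
\end{proof}

In the setting of Theorem \ref{T2}, the same two properties hold with all sites free, and Lemma \ref{mix} is not needed. From here on the two theorems are proved together, and constants may depend on $\varepsilon$.

\section{Tangent vectors along the rays}

Fix a deterministic set $\cS$ of at most $NT^{1/10}$ sites. A \emph{solution} is a complex function $\psi$ on $\Lambda\times[0,T)$ such that $\psi_t=A_{t-1}\psi_{t-1}$ at all sites outside $\cS$ with $t\ge1$. It is \emph{tame} if $h=\log|\psi|$ is bounded in absolute value by a fixed multiple of $T$. A \emph{link} is a pair $u\to u'$ of consecutive free sites on a ray.

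\begin{lemma}\label{harn}
Outside an event of negligible probability, every tame solution satisfies
$$
\sum_{\rm links}|h(u)-h(u')|\le CNT^2n^{-1/2}.
$$
\end{lemma}

\begin{proof}
Condition on $\cG$, within $\mathcal O$. Cut the rays into \emph{segments} at the times divisible by $n$. Fix a direction $\ee$ and a level $|\theta|\le CT$, and put $\Delta=T^{1/2}$. A link inside a segment is a \emph{drop} if $h(u)\ge\theta+3\Delta$ and $h(u')\le\theta$. We first show that every tame solution has at most $CNTn^{-1/2}$ drops.

We can write $\psi(v)=w_vz$. Here $z\in\mathbb C^D$, $D\le2NT^{1/10}$, lists $\psi_0$ and the defects of the equation on $\cS$. The row $w_v$ depends only on the slopes in the backward light cone of $v$. Both $\|z\|$ and $\|w_v\|$ are at most $e^{CT}$.

\emph{One segment.} Fix the symbols off a segment, and any Hilbert norm $|\cdot|$ on rows. Call a link a \emph{norm drop} if $|w_u|\ge e^{\theta+2\Delta}$ and $|w_{u'}|\le e^{\theta+\Delta}$. We claim that the mean number of norm drops in the segment is at most $C\sqrt n$.

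A site of the segment is computed from the preceding one and from $2d$ other sites. The latter lie outside the forward light cones of the earlier sites of the segment. So, if $v_0,v_1,\dots$ are its free sites and $a_i=a_{v_i}$, then
$$
w_{v_{i+1}}=\nu_ia_iw_{v_i}+q_i ,
$$
where $w_{v_0}$, the scalars $\nu_i$ and the rows $q_i$ are fixed. Products of consecutive factors $\nu_ia_i$ lie between $e^{-Cn}$ and $e^{Cn}$ in modulus. A norm drop at step $i$ forces $|q_i|\ge e^{\theta+3\Delta/2}$. Call such an index \emph{large}.

Let $i$ be large and be preceded by $k$ large indices $j$ of the same parity. Condition on the unordered pairs $\{a_j,a_{j+1}\}$ and on the other slopes. Exchanging $a_j$ and $a_{j+1}$ changes only the term of $w_{v_{i+1}}$ containing $q_j$. Thus $w_{v_{i+1}}$ is a constant plus a sum $\sum\pm y_j$ with independent fair signs. There is one term for each pair with $a_j\ne a_{j+1}$, and $|y_j|>e^{\theta+\Delta}$.

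Kleitman's theorem \cite{Kl} states that a sum of $k'$ randomly signed vectors of norm greater than $1$ lies in a given ball of radius $1$ with probability at most $2^{-k'}\binom{k'}{\lfloor k'/2\rfloor}$. Here $k'$ is binomial with mean proportional to $k$. So a norm drop at $i$ has probability at most $C/\sqrt{k+1}$. Summation proves the claim.

\emph{All solutions.} Divide the segments into at most $Cn^d$ classes, so that simultaneous segments of one class are more than $4n$ apart. A class has at most $k_0=CNTn^{-d-1}$ segments. Order them by time, and condition on the symbols off the class. The rows of a segment do not depend on the symbols of later segments.

Given a tame solution, go through the class and build a set $\mathcal D$ of sites. At each segment use the norm $|w|=\|w\cP^{-1/2}\|$, where
$$
\cP=\eta^2+e^{-2\theta}\sum_{v\in\mathcal D}w_v^*w_v
$$
involves the sites chosen so far, and $\eta=e^{-CT}$ is such that $\eta\|z\|\le1$. If the segment has a site with $h(v)\le\theta$ and $|w_v|>e^{\theta+\Delta}$, add one such site to $\mathcal D$.

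Each addition multiplies $\det\cP$ by at least $e^{2\Delta}$. Hence $|\mathcal D|\le CDT/\Delta\le CNT^{3/5}$. Also $z^*\cP z\le1+|\mathcal D|\le e^{2\Delta}$, so $|\psi(u)|\le e^\Delta|w_u|$. Therefore, in a segment where nothing was added, every drop is a norm drop.

For a \emph{fixed} set $\mathcal D$, the norm used at a segment is determined by the earlier segments. By the claim and Azuma's inequality, the class has at most $Ck_0\sqrt n$ norm drops, except with probability $e^{-\gamma k_0/n}\le\exp(-\gamma NT^{3/4})$. There are only $\exp(CNT^{3/5}\log T)$ possible sets $\mathcal D$. The segments with additions carry at most $n|\mathcal D|$ drops. Summing over the classes gives the bound $CNTn^{-1/2}$.

\emph{Summation.} Use all levels $\theta\in\Delta\mathbb Z$ with $|\theta|\le CT$. For a link inside a segment, $(h(u)-h(u'))^+$ is at most $\Delta$ times the number of levels at which it is a drop, plus $5\Delta$. At most $CNT/n$ links cross a cut, and each contributes at most $CT$. So the decreases of $h$ add up to at most $CNT^2n^{-1/2}$. On each of the $2dN$ rays the increases exceed the decreases by at most $CT$.
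\end{proof}

\section{The partition function with random blocks}

\subsection{Definitions and a duality}

Let $U\subset\mathbb R^\Lambda$ be a $k$-dimensional subspace depending on the symbols at negative times. Let $W$ equal $e^{C_0T}$ on $U$ and $e^{-C_0T}$ on $U^\perp$. On functions on $\Lambda\times[0,T]$ define
$$
(H\psi)_0=\psi_0-W\psi_T,\qquad (H\psi)_t=\psi_t-A_{t-1}\psi_{t-1}\quad(1\le t\le T).
$$
Cut each coordinate circle into arcs with lengths in $[\ell,2\ell)$. A \emph{block} is a product of such arcs at one time $0<t<T$. A \emph{layer} consists of all sites at one time. A \emph{gauge} is a real function that is constant on blocks.

For a set $\cS$ of blocks, $|\cS|$ denotes its number of sites. Let $K_\cS$ be the block diagonal matrix supported on the blocks of $\cS$ and on the whole layer $T$, with independent entries uniform in the complex disc of radius $1/(2N)$. Its part at time $t$ is denoted $K_t$, and $\|K_t\|\le1/2$. Put
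$$
X(\cS)=\E\log|\det(H-K_\cS)|,\qquad G=(H-K_\cS)^{-1}.
$$
For empty $\cS$ the determinant equals $\det(1-K_T-A^{0,T}W)$. Take an orthonormal basis adapted to $U$. Among its subsets, the basis of $U$ is the one whose volume is expanded most by $A^{0,T}W$. Hence
\begin{equation}\label{vol}
X(\emptyset)\le kC_0T+\E\log\operatorname{vol}(A^{0,T}|_U)+CN .
\end{equation}

For $u,v$ at times less than $T$, the Schur complement formula gives
\begin{equation}\label{green}
G(u,v)=G^0(u,v)+\mathsf l_uQ\,\mathsf r_v,\qquad Q=(1-K_T-\tilde AW)^{-1}.
\end{equation}
Here $\tilde A$ is $A^{0,T}$ with the factors $(1-K_t)^{-1}$, $0<t<T$, inserted. The row $\mathsf l_u$ propagates from layer $T$ through $W$ to $u$, and the column $\mathsf r_v$ propagates from $v$ to layer $T$. The retarded part $G^0$ vanishes if $v$ is later than $u$, and equals $(1-K_t)^{-1}$ at equal times. Apart from $Q$, these objects have norms at most $e^{CT}$ and do not depend on $K_T$.

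As a function of $(K_T)_{x'x}$, the entry $Q_{xx'}$ is either zero or $1/({\rm const}-(K_T)_{x'x})$. So $\mathbb P(\|Q\|>s)\le CN^6s^{-2}$. We fix an integer $\Gamma\le CT$ such that, for all $\cS$,
\begin{equation}\label{depth}
\E\big(\log(1+\|G\|)-\Gamma\big)^+\le1 .
\end{equation}

For one entry $\xi$ of $K_\cS$, Jensen's formula gives
$$
\E\log|y+y'\xi|\ge\log\max(|y|,|y'|/4N).
$$
By induction, if a polynomial $\mathsf p$ is affine in each entry and has a monomial of degree $j$ with coefficient $y$, then
\begin{equation}\label{mahler}
\E\log|\mathsf p|\ge\log|y|-j\log4N .
\end{equation}
In particular $X$ is increasing in $\cS$.

\begin{lemma}\label{dual}
Let $\cS'$ be disjoint from $\cS$, and let $Y=G_{\cS'\cS'}$. Then
$$
X(\cS\cup\cS')-X(\cS)\le\E\inf_\phi F(e^\phi Ye^{-\phi})+|\cS'|,
$$
$$
\E\min_{|\phi|\le\Gamma}F(e^\phi Ye^{-\phi})\le X(\cS\cup\cS')-X(\cS)+C|\cS'|T\ell^{-1/2},
$$
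where $\phi$ runs over the gauges on $\cS'$.
\end{lemma}

\begin{proof}
Let $K'$ be the added random matrix. The increment of $X$ is $\E\log|\det(1-K'Y)|$, and $K'$ commutes with gauges. This gives the first bound.

For the second, let $\phi$ be a minimizer and $\Xi$ the minimum. Put $\xi_b=|I\cap b|-|I'\cap b|$. Consider the probability on pairs of subsets $(I,I')$ given by
$$
|\det Y_{II'}|^2\exp\Big(2\sum_b\phi_b\xi_b-2\Xi\Big),
$$
and denote its mean by $\langle\cdot\rangle$. The derivative of $F$ in $\phi_b$ is $\langle\xi_b\rangle$, so minimality gives $\phi_b\langle\xi_b\rangle=-\Gamma|\langle\xi_b\rangle|$. Each of $I,I'$ is a determinantal process with a Hermitian kernel. Thus $\xi_b$ has variance at most $|b|$, and with probability at least $1/2$
$$
\sum_b|\xi_b-\langle\xi_b\rangle|\le2|\cS'|\ell^{-1/2}.
$$
One such pair has probability at least $4^{-|\cS'|}/2$. For it,
$$
\log|\det Y_{II'}|\ge\Xi+\Gamma\sum_b|\xi_b|-C|\cS'|T\ell^{-1/2}.
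$$

Match $I$ with $I'$ inside the blocks as far as possible. The leftover sets $I_0,I_0'$ have size at most $\sum|\xi_b|$. Let $G'=(H-K_\cS-K')^{-1}$. By Jacobi's identity,
$$
\det(H-K_\cS-K')\,\det G'_{I_0I_0'}
$$
is, up to sign, a minor of $H-K_\cS-K'$. In this minor, the monomial in $K'$ given by the matching has coefficient $\pm\det(H-K_\cS)\det Y_{II'}$. Apply (\ref{mahler}) to $K'$, and use
$$
\log|\det G'_{I_0I_0'}|\le\Gamma\sum_b|\xi_b|+|\cS'|(\log\|G'\|-\Gamma)^+ .
$$
The terms $\Gamma\sum|\xi_b|$ cancel, and (\ref{depth}) completes the proof.
\end{proof}

\subsection{The cost of a block and of a layer}

\begin{lemma}\label{block}
If $|\cS|\le NT^{1/10}$, the average of $X(\cS\cup b)-X(\cS)$ over all blocks $b$ is at most $\ell^{d-1/2}T$.
\end{lemma}

\begin{proof}
By Lemma \ref{dual} it suffices to bound $\E F(G_{bb})$. By (\ref{depth}), exceptional blocks and events of total weight $C/\ell$ contribute at most $C\ell^{d-1}T$. Let $b^*$ be the $10R$-neighbourhood of $b$. We discard the blocks for which $b^*$ meets $\cS$ or leaves the time interval $(0,T)$, and we work on $\mathcal O$.

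Let $\zeta$ be an independent standard complex Gaussian vector on layer $T$, and $\psi=G\zeta$. This is a solution, and $\psi(u)=\mathsf l_uQ\zeta$. Since $\|\mathsf l_uQ\|\ge e^{-CT}$, it is tame outside a negligible event. Call $\psi$ \emph{flat} at $b$ if it is tame and the sum of $|h(u)-h(u')|$ over the links in $b^*$ is at most $T/\ell$. By Lemma \ref{harn} and Markov's inequality, flatness fails with probability at most $CR\ell^{d+1}n^{-1/2}$, on average over $b$.

Let $t$ be the time of $b$. Label the rays of direction $\ee_1$ by their positions $x$ at time $t$. Let $b^\circ$ consist of the sites of $b$ at distance more than $2R$ from the rest of the layer. For $x\in b^\circ$, let $u_x$ be the first free site of the ray $x$ at a time $\ge t$. Let $v_x$ be the last one at a time $<t$.

\emph{If $\psi$ is flat, then $h$ varies by at most $CT/\ell$ over all $u_x,v_x$.} Indeed, a centre on the ray $x$ is joined by a link of direction $\ee\ne\ee_1$ to the ray $x+\ee-\ee_1$. These steps connect all $x\in b$ of equal parity. So the free sites of these rays, at times in $[t-R-1,t+R+1]$, form two classes, and $h$ varies by at most $T/\ell$ on each. Now write the equation for $\psi$ one time step above a centre. It involves the centre and $2d+1$ free sites of the other class. Hence $h$ at the centre exceeds the maximum of $h$ over the other class by at most $C$. Both classes contain centres, which proves the assertion.

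For $v=v_x$, replace the symbol at $v$ by a prescribed one with a different slope $a_v+\delta_v$. Call the resulting solution $\psi^v$. By Lemma \ref{free}(a), the conditional law of the changed symbols is at most $C$ times the original law. So all $\psi^{v_x}$ are flat at $b$, except with average probability $CR\ell^{2d+1}n^{-1/2}\le1/\ell$.

The change subtracts $\delta_v\mathsf m_v$ from column $v$ of $H$, where $\mathsf m_v$ is the corresponding column of $M$ placed one time step later. Therefore $\psi^v=\psi+\delta_v\psi^v(v)G\mathsf m_v$, that is,
\begin{equation}\label{key}
(G\mathsf m_v)(u)=\frac{\psi^v(u)}{\delta_v\psi^v(v)}-\frac{\psi(u)}{\delta_v\psi^v(v)} .
\end{equation}
As a matrix in $u=u_x$ and $v=v_{x'}$, the last term has rank one. The first term has entries at most $e^{CT/\ell}$.

It remains to return to $G_{bb}$. Propagating from time $t$ to $u_x$, and from $\mathsf m_{v_{x'}}$ to time $t$, shows that the left side of (\ref{key}) is the $(x,x')$ entry of $\mathsf LG_{bb}\mathsf R$. Here the rows of $\mathsf L$ and the columns of $\mathsf R$ indexed by $b^\circ$ are given by these propagations. We complete both matrices by the identity on $b\setminus b^\circ$.

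The extreme site of a light cone is reached by just one path. So $\mathsf L$ and $\mathsf R$ are triangular for the ordering by the first coordinate. Their entries are at most $e^{CR}$ and their diagonal entries at least $e^{-CR}$ in modulus. Thus their inverses have norms at most $e^{CR\ell^d}\le e^{T/\ell}$.

Consequently $G_{bb}$ is a matrix of rank at most $CR\ell^{d-1}$ plus a matrix of norm at most $e^{CT/\ell}$. By (\ref{depth}), the average of $\E F(G_{bb})$ is at most $CR\ell^{d-1}T$, and the lemma follows.
\end{proof}

Lemma \ref{block} concerns a block in a typical position. It cannot be applied repeatedly to fill a layer, so we pass through a random sample.

\begin{lemma}\label{layer}
Let $\cS$ be a union of at most $T/\tau$ layers. The increase of $X$ on adding the layer $t$ is at most $C\rho NT$, on average over $0<t<T$.
\end{lemma}

\begin{proof}
Let $\cS'$ consist of $J=\rho^{-3}N\ell^{-d}$ independent uniform picks among the blocks outside $\cS$. Apply Lemma \ref{block} $J$ times, and then Lemma \ref{dual}. This gives a random integer gauge $|\phi|\le\Gamma$ on $\cS'$ for which
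$$
\Xi=F(e^\phi G_{\cS'\cS'}e^{-\phi})\quad\text{has mean at most}\quad CJ\ell^{d-1/2}T=C\rho NT .
$$
Here $G$, and the factors in (\ref{green}), belong to $\cS$ and are independent of the sample. We may assume $\|Q\|\le e^T$. Let $\eta=e^{-CT}$ be sufficiently small.

A \emph{code} is a pair of lists of blocks, each block carrying an integer $|\theta_b|\le\Gamma$. It defines
$$
\cP_t=\eta^2+\sum e^{2\theta_b}\mathsf l_b^*\mathsf l_b,\qquad
\cR_t=\eta^2+\sum e^{-2\theta_b}\mathsf r_b\mathsf r_b^* .
$$
The first sum is over the blocks of the first list at times $\le t$. The second is over those of the second list at times $\ge t$. The code \emph{accepts} a block $b$ at time $t$ if, for some integer $|\theta|\le\Gamma$,
\begin{equation}\label{acc}
F(e^\theta\mathsf l_b\cP_t^{-1/2})\le\rho\ell^dT,\qquad F(\cR_t^{-1/2}\mathsf r_be^{-\theta})\le\rho\ell^dT .
\end{equation}

Go through the sample forwards in time. Put $(b,\phi_b)$ in the first list whenever the first inequality fails with $\theta=\phi_b$ and the current matrix $\cP$. Build the second list in the same way, backwards in time. The resulting code accepts the whole sample. Each addition increases $\frac12\log\det\cP$, or $\frac12\log\det\cR$, by at least $\rho\ell^dT$. So the lists have length at most $CN/(\rho\ell^d)$.

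There are at most $\exp(CN\rho^{-1}\ell^{-d}\log T)$ codes of this length. A fixed code which rejects a fraction $\rho$ or more of the blocks outside $\cS$ accepts the whole sample with probability at most $e^{-\rho J}=\exp(-N\rho^{-2}\ell^{-d})$. Hence, outside a negligible event, our code rejects a fraction less than $\rho$.

Consider the submatrix of $e^\phi G_{\cS'\cS'}e^{-\phi}$ with rows in the first list at times $\le t$ and columns in the second list at times $\ge t$. By (\ref{green}), it equals $e^\phi\mathsf lQ\mathsf re^{-\phi}$ up to a matrix of norm at most $1$ and rank at most $N$. The terms $\eta^2$ add $N$ rows and $N$ columns of norm at most $1$. Therefore
$$
F(\cP_t^{1/2}Q\cR_t^{1/2})\le\Xi+CN\qquad\text{for every }t .
$$

On a layer $t$ outside $\cS$, give the accepted blocks the values $\theta$ from (\ref{acc}) and the others the value $0$. On the accepted blocks,
$$
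e^\theta Ge^{-\theta}=1+(e^\theta\mathsf l\cP_t^{-1/2})(\cP_t^{1/2}Q\cR_t^{1/2})(\cR_t^{-1/2}\mathsf re^{-\theta}),
$$
and $F$ of this matrix is at most $\Xi+C\rho NT$. Each rejected site adds at most $CT$. Average over $t$ and apply the first part of Lemma \ref{dual}.
\end{proof}

\subsection{The variational bound}

\begin{lemma}\label{times}
There are deterministic times $0<t_1<\dots<t_m<T$, with $t_1\le2\tau$, $t_m\ge T-g\tau$ and lags $s_j=t_{j+1}-t_j\in[\tau,4\tau]$, such that:

(a) the union $\cS_*$ of these layers satisfies $X(\cS_*)\le X(\emptyset)+C\kappa NT$;

(b) the lags split into consecutive \emph{groups} of at most $C\log L$ terms. For each group, every integer $|z|\le\tau$ is an integer combination of its lags, with coefficients whose moduli add up to at most $C\log L$.
\end{lemma}

\begin{proof}
We choose the times successively, each from at least $\tau/3$ possibilities. By Lemma \ref{layer}, one of these increases $X$ by at most $C\rho NT\cdot T/\tau$. The total is at most $C\rho\kappa^{-34}NT=C\kappa NT$.

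Choose $t_1$, and the first lag $s$ of each group, in $[\tau,2\tau)$. Choose the further lags of the group in $[s,2s)$, and let $\Sigma\subset\mathbb Z/s\mathbb Z$ be the set of their subset sums. While $|\Sigma|\le s/2$, the mean of $|\Sigma\cap(\Sigma+y)|$ over $y$ is at most $|\Sigma|/2$. So at least a third of all choices $y$ enlarge $\Sigma$ by a factor $5/4$ or more, and we choose among those.

End the group when $|\Sigma|>s/2$. Then $\Sigma+\Sigma$ is all of $\mathbb Z/s\mathbb Z$, and subtracting a multiple of $s$ gives (b). Start new groups as long as the time is less than $T-g\tau$.
\end{proof}

Put $B_j=A^{t_j,t_{j+1}}$ for $j<m$, and $B_m=A^{0,t_1}W(1-K_T)^{-1}A^{t_m,T}$. For gauges $\phi_1,\dots,\phi_m$ on the chosen layers, with $\phi_{m+1}=\phi_1$, define
$$
\mathcal E(\phi)=\sum_{j=1}^mF(e^{\phi_{j+1}}B_je^{-\phi_j}).
$$
Take $\cS=\emptyset$. Then $G_{\cS_*\cS_*}=(1-\mathcal T)^{-1}$, where $\mathcal T$ is the cyclic matrix with blocks $B_j$. Also $\det(H-K_\emptyset)=\det(1-K_T)\det(1-\mathcal T)$. It follows that
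$$
\mathcal E(\phi)=F(e^\phi\mathcal Te^{-\phi})\le F(e^\phi G_{\cS_*\cS_*}e^{-\phi})+\log|\det(H-K_\emptyset)|+CmN .
$$
Lemmas \ref{dual} and \ref{times}, together with (\ref{vol}), now give
\begin{equation}\label{var}
\E\min_{|\phi|\le\Gamma}\mathcal E(\phi)\le kC_0T+\E\log\operatorname{vol}(A^{0,T}|_U)+C\kappa NT .
\end{equation}

\section{The spectrum in the thermodynamic limit}

For a deterministic gauge, $\E\mathcal E(\phi)$ could be bounded below by convexity and translation invariance. The minimizer is random, however. We show that it is regular enough for a union bound.

Put $F_0(Y)=F(Y)-\frac12\log|\det Y|$, which is non-negative. The \emph{energy} of a group is
$$
\mathsf e=\sum_{j\in\text{group}}\big[F_0(e^{\phi_{j+1}}B_je^{-\phi_j})+N\tau\big].
$$

\begin{lemma}\label{coer}
For any values of the slopes, any two gauges $\phi,\phi'$ of one group, and any $z\in\mathbb Z^d$,
$$
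\|\phi(\cdot+z)-\phi'\|_1\lesssim(1+|z|/\tau)\,\mathsf e .
$$
\end{lemma}

\begin{proof}
Fix a lag $s=s_j$ and a unit vector $\ee$, and let $y(x)=\phi_{j+1}(x+s\ee)-\phi_j(x)$. Choose a slab of width $2s$, perpendicular to $\ee$, which carries at most a quarter of $\|y\|_1$. Let $I$ be the set of points outside the slab where $y>0$.

The submatrix of $B_j$ with columns $I$ and rows $I+s\ee$ is triangular. Its diagonal entries are at least $e^{-Cs}$ in modulus. Using this one minor, and $|\log|\det B_j||\le CN\tau$, we get
$$
F_0(e^{\phi_{j+1}}B_je^{-\phi_j})\ge\sum_Iy-\tfrac12\sum_\Lambda y-CN\tau\ge\tfrac14\|y\|_1-CN\tau .
$$
So any two gauges of the group agree, within $C\mathsf e$ in $\ell^1$, after a translation by at most $C\tau\log L$. Comparing $\ee$ and $-\ee$ gives $\|\phi(\cdot+2s_j\ee)-\phi\|_1\le C\mathsf e$ for every gauge and every lag of the group.

By Lemma \ref{times}(b), all even translations of length at most $2\tau$ along an axis cost $\lesssim\mathsf e$. Since $\phi$ is constant on blocks, the translation by $\ee$ costs no more than that by $2\ee$. The triangle inequality concludes.
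\end{proof}

Partition $\Lambda$ into boxes made of blocks, with sides between $r$ and $3r$. Call a gauge \emph{coarse} if it is integer, bounded by $\Gamma$, and constant on these boxes. A bar denotes the spatial mean. Put
$$
\mathsf f(s)=\E F(e^sA^{0,T_1}),
$$
computed for a lattice started from the uniform law at time $0$.

\begin{lemma}\label{conc}
Let $t_i<t_j$ be endpoints of groups, with $|t_j-t_i-T_1|\le\kappa T_1$. Let $Z(\chi,\chi')$ be the minimum of
$$
\sum_{i\le l<j}F(e^{\phi_{l+1}}B_le^{-\phi_l})
$$
over gauges bounded by $\Gamma$ with $\phi_i=\chi$ and $\phi_j=\chi'$. Outside a negligible event, all coarse $\chi,\chi'$ satisfy
$$
Z(\chi,\chi')\ge\mathsf f(\bar\chi'-\bar\chi)-C\kappa NT_1 .
$$
\end{lemma}

\begin{proof}
Let $\hat B_l$ be the product obtained by restarting the lattice at time $t_l$ from independent uniform data, and let $\hat Z$ be the corresponding minimum. By Lemma \ref{mix}(b) there is a coupling in which, outside a negligible event, each $B_l$ and $\hat B_l$ differ only in their first $g$ factors.

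In those factors, delete the entries of $M$ between different blocks. This is a change of rank at most $CNg/\ell$. Afterwards the factors commute with the gauge, and they can be removed at a cost $CNg$. Thus
$$
|Z-\hat Z|\le CmNgT/\ell\le\kappa NT_1\qquad\text{for all }\chi,\chi' .
$$
(For Theorem \ref{T2} take $\hat B_l=B_l$.)

Fix $\chi,\chi'$. Regard $\hat Z$ as a function of independent inputs, namely the data of one restart in one cell of side about $\tau$. (For Theorem \ref{T2}, an input consists of the slopes in one cell during one lag.) Changing an input changes one $\hat B_l$ by a matrix of norm at most $e^{C\tau}$, supported in a box $\mathcal Q$ of side $C\tau$. Keeping the minimizer $\phi$, we see that $\hat Z$ increases by at most
$$
\delta=C\tau^{d+1}+\min_s\sum_{x\in\mathcal Q}\big(|\phi_{l+1}(x)-s|+|\phi_l(x)-s|\big)\le C\tau^dT .
$$
Comparison with zero intermediate gauges gives $\hat Z\le CNT$. So the energies of the groups add up to at most $CNT$. Take $s=\phi_l(x')$, average over $x'\in\mathcal Q$, and use Lemma \ref{coer}. This shows that the sum of $\delta$ over all inputs is $\lesssim NT$. Hence $\sum\delta^2\le\mathsf v$ for a deterministic $\mathsf v\lesssim N\tau^dT^2$.

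We use the following inequality \cite[Theorem 6.7]{BLM}, applied there to $-\hat Z$. If the squares of the largest increases obtainable by changing one independent input always add up to at most $\mathsf v$, then
$$
\mathbb P(\hat Z<\E\hat Z-s)\le e^{-s^2/2\mathsf v}.
$$
For $s=\kappa NT_1$ the exponent is $\gtrsim\kappa^{10}N\tau^{-d}\ge\kappa^{-1}Nr^{-d}$. There are only $\exp(CNr^{-d}\log L)$ pairs of coarse gauges. So the bound holds for all of them at once, outside a negligible event.

Finally, $Z\ge F(e^{\chi'}A^{t_i,t_j}e^{-\chi})$. The mean of the right side is convex in $(\chi,\chi')$ and invariant under simultaneous translations. It is therefore at least $\E F(e^{\bar\chi'-\bar\chi}A^{t_i,t_j})$. By Lemma \ref{mix}(b), and after adding or removing $C\kappa T_1$ factors, this is at least $\mathsf f(\bar\chi'-\bar\chi)-C\kappa NT_1$.
\end{proof}

\begin{lemma}\label{final}
Uniformly in $|E|\le C_0$, $\ |P_L(E)-P_{L,T_1}(E)|\lesssim\kappa$.
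\end{lemma}

\begin{proof}
Under $\mu$, the mean of $F(e^{-Et}A^{0,t})$ is subadditive in $t$, with growth rate $NP_L(E)$. By Lemma \ref{mix}(b), $P_L(E)\le P_{L,T_1}(E)+Cg/T_1$.

For the converse, note that $\mathsf f$ is convex and $0<\mathsf f'<N$. Take $k=\lfloor\mathsf f'(-ET_1)\rfloor$ for the dimension of $U$. Then
\begin{equation}\label{tan}
\mathsf f(s)\ge NT_1P_{L,T_1}(E)+kET_1+ks-CT\qquad(|s|\le2\Gamma).
\end{equation}

Let $\phi$ be the minimizer in (\ref{var}). We have $\mathcal E(\phi)\le\mathcal E(0)\le CNT$, and the gauges cancel in the sum of the logarithms of the determinants. So the energies of all groups add up to at most $CNT$.

For $1\le i\le i_*=\lfloor T/T_1\rfloor-1$, the window $[iT_1,(i+\kappa)T_1]$ contains $\gtrsim\kappa T_1/\tau$ groups. Choose the one of least energy $\mathsf e_i$, and let $\phi^{(i)}$ be its first gauge. Then
$$
\sum_i\mathsf e_i\lesssim NT\tau/(\kappa T_1).
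$$
Let $\chi_i$ be the coarse gauge obtained by averaging $\phi^{(i)}$ over the boxes and rounding. By Lemma \ref{coer},
$$
\sum_i\|\phi^{(i)}-\chi_i\|_1\lesssim(r/\tau)\sum_i\mathsf e_i+Ni_*\lesssim\kappa NT .
$$
Among the first $\kappa i_*$ indices there is an $i'$ with $\mathsf e_{i'}\lesssim N\tau\kappa^{-2}$. Among the last $\kappa i_*$ there is an $i''$ with the same property. For these two, Lemma \ref{coer} with $|z|\le dL$ gives
$$
\|\phi^{(i)}-\bar\chi_i\|_1\lesssim NL\kappa^{-2}=\kappa NT .
$$

Consider the terms of $\mathcal E(\phi)$ between the junctions $i'$ and $i''$. Replace each $\phi^{(i)}$ by $\chi_i$, and apply Lemma \ref{conc} and (\ref{tan}) to each of the $(1-O(\kappa))T/T_1$ pieces. Outside a negligible event, and up to an error $\lesssim\kappa NT$, these terms add up to at least
$$
NTP_{L,T_1}(E)+kET+k(\bar\chi_{i''}-\bar\chi_{i'}).
$$
The remaining terms add up to at least $F(e^{\phi^{(i')}}Y'WY''e^{-\phi^{(i'')}})$, where $Y',Y''$ and their inverses have norms at most $e^{C\kappa T}$. Up to the same error, this is at least
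$$
F(e^{\bar\chi_{i'}-\bar\chi_{i''}}W)\ge k(\bar\chi_{i'}-\bar\chi_{i''})+kC_0T .
$$
The gauges cancel in the sum. Since $\mathcal E\ge0$ on the exceptional event, (\ref{var}) gives
$$
\E\log\operatorname{vol}(A^{0,T}|_U)\ge NT\big(P_{L,T_1}(E)-C\kappa\log^CL\big)+kET .
$$
This holds for every $T'\ge T$ and every $U$ determined by the past symbols. Apply it to the successive images of a fixed subspace, with $T'=T,2T,\dots$, and add the results. We obtain
$$
\sum_{j\le k}(\lambda_j-E)\ge N\big(P_{L,T_1}(E)-C\kappa\log^CL\big),
$$
and the left side is at most $NP_L(E)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
It suffices to treat $|E|\le C_0$, since all exponents, including the finite time ones, lie in $[-C_0,C_0]$.

Let $t\le L\le L'$. Pack the torus of side $L'$ with cubes of side $L$, and use the independent data in each cube for a separate torus of side $L$. Influence travels at speed at most one. So $A^{0,t}$ on the large torus differs from the direct sum for the small ones by a matrix of rank at most $C(t/L+L/L')L'^d$ and norm at most $e^{Ct}$. Hence
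$$
|P_{L',t}-P_{L,t}|\le C(t/L+L/L').
$$
Thus $P_{\infty,t}=\lim_LP_{L,t}$ exists, and $|P_{L,t}-P_{\infty,t}|\le Ct/L$. By Lemma \ref{final},
$$
|P_L-P_{\infty,t}|\le CL^{-\beta}\qquad\text{for }L^{1-\alpha}/4\le t\le L^{1-\alpha}.
$$
These ranges of $t$ overlap for $L$ and any $L'\in[L,2L]$. Summing over dyadic scales, $P_L$ converges uniformly to a limit $P$, with error $CL^{-\beta}$. Moreover $|P_{\infty,t}-P|\le Ct^{-\beta}$.

The functions $(\lambda-E)^+$ determine a measure. So the empirical distributions of the exponents converge, and $P(E)=\int_0^1(\lambda(s)-E)^+ds$, where $\lambda$ is the decreasing quantile function of the limit. This proves (\ref{comm}). Finally,
$$
\frac1N\sum_{j\le k}\lambda_j=\min_E\big[P_L(E)+Ek/N\big],\qquad \int_0^s\lambda=\min_E\big[P(E)+Es\big],
$$
which gives (\ref{main}).
\end{proof}

\section{Discussion and Conclusions}

We have proved the extensivity of the Liapunov spectrum, argued for in \cite{VL} from a scaling hypothesis. The result holds for deterministic lattices of piecewise linear maps with arbitrary full branches, in every dimension and for every sufficiently small coupling.

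At weak coupling all exponents of (\ref{cml}) are positive, so the count of positive exponents is trivially extensive. Theorem \ref{T1} gives the count above almost every threshold. It also shows that the spectrum can be computed from finite time data with a controlled error. In Theorem \ref{T2} the exponents may have both signs.

The proof does not give a closed formula for $\lambda(s)$, and it does not show that $\lambda_1$ tends to $\lambda(0+)$. The exponent $\beta$ has not been optimized. Piecewise linearity is essential in (\ref{key}), where changing one symbol changes the tangent dynamics by rank one. For smooth nonlinear maps such a change affects all earlier slopes, and that case is not covered here.

\end{document}
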